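\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddbar}{{\partial\overline\partial}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Pfaff systems, movable currents and discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Sibony, a continuous Pfaff system of dimension $1$ on a compact complex
manifold directs a positive $\ddbar$-closed current. We show that the current can be
chosen non-negative on all pseudo-effective forms, and that it is then the limit, with
bounded remainder, of the Nevanlinna currents of a single holomorphic disc. The disc
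has a prescribed center, dense image and unbounded characteristic. It solves the system
up to an error of arbitrarily small total mass.

We also determine all the currents generated by Zariski dense discs. In $\P^k$, they
are exactly the positive $\ddbar$-closed currents of bidimension $(1,1)$ and mass $1$.
For holomorphic systems, singular or not and integrable or not, we obtain discs which
are exact solutions.
\end{abstract}

\noindent {\bf Classification AMS 2020:} Primary: 32U40, 32H30; Secondary: 37F75, 58A17.

\section{Introduction}

Directed $\ddbar$-closed currents describe how the leaves of a holomorphic foliation are
distributed. Their existence for singular foliations is due to Berndtsson and Sibony
\cite{BS}. Sibony \cite[Theorem 1.1]{Sib} then removed the integrability: given
continuous $(1,0)$-forms $\alpha_1,\dots,\alpha_{k-1}$ on a compact complex manifold of
dimension $k$, some positive $\ddbar$-closed current $T$, of bidimension $(1,1)$ and
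mass $1$, satisfies $T\wedge\alpha_j=0$ for all $j$. Such a system may have no integral
curve, and the proof, by duality, gives no curve whose distribution is described by $T$.
We construct such a curve, for a current with an additional positivity property.

Throughout, $M$ is a compact connected complex manifold of dimension $k\geq1$, with
Hermitian form $\omega$. Unless otherwise specified, a \emph{form} is a continuous real
$(1,1)$-form on $M$, and a \emph{current} is a continuous linear functional on forms.
The mass of a positive current is $\|T\|=\langle T,\omega\rangle$, and
$dd^c=\frac i\pi\ddbar$. A form $\beta$, closed or not, is \emph{pseudo-effective} if
$dd^cu+\beta\geq0$ for some quasi-psh function $u\not\equiv-\infty$. By analogy with
\cite{BDPP}, we call $T$ \emph{movable} if $\langle T,\beta\rangle\geq0$ for all such
$\beta$. A movable current is positive and $\ddbar$-closed. In addition, its intersection
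with every effective divisor is non-negative.

Let $D_r$ be the disc $\{|\zeta|<r\}$ and $D=D_1$. For a holomorphic map $\phi:D\to M$, put
$$
\langle\tau^\phi_r,\beta\rangle:=\int_{D_r}\log\frac r{|\zeta|}\ \phi^*\beta .
$$
The mass $\|\tau^\phi_r\|$ is the Nevanlinna characteristic. We say that $\phi$
\emph{generates} $T$ if $\|\tau^\phi_r\|\to\infty$ and
$\tau^\phi_r/\|\tau^\phi_r\|\to T$ as $r\to1$. No subsequence is extracted.

\begin{theorem}\label{T:main}
For any continuous $(1,0)$-forms $\alpha_1,\dots,\alpha_{k-1}$ on $M$, there is a movable
current $T$ of mass $1$ with $T\wedge\alpha_j=0$ for all $j$. Given such a current, a
point $x\in M$ and $\epsilon>0$, there is a holomorphic map $\phi:D\to M$ with
$\phi(0)=x$ and dense image, which generates $T$ and satisfies
\begin{equation}\label{e:defect}
\sum_j\int_D\log\frac1{|\zeta|}\ i\,\phi^*\alpha_j\wedge\overline{\phi^*\alpha_j}\leq\epsilon .
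\end{equation}
Moreover, for every $r<1$ and every form $\beta$ of class $\mathcal C^1$,
\begin{equation}\label{e:rem}
\big|\langle\tau_r^\phi,\beta\rangle-\|\tau_r^\phi\|\,\langle T,\beta\rangle\big|
\leq\epsilon\,\|\beta\|_{\mathcal C^1}.
\end{equation}
\end{theorem}

So $\phi$ has infinite weighted area, while its component transverse to the system has
weighted area at most $\epsilon$. In general, one cannot take $\epsilon=0$ in
(\ref{e:defect}), or replace $D$ by $\C$, or make $T$ closed, see Example \ref{Ex:torus}.

Not all of Sibony's currents are generated by a disc, see Example \ref{Ex:blowup}. The
next result shows that movability is the right condition.

\begin{theorem}\label{T:char}
Let $T$ be a positive $\ddbar$-closed current of mass $1$ on $M$.

i) $T$ is generated by a Zariski dense disc if and only if it is movable.

ii) $T$ is movable if $M$ is homogeneous, or if $T$ has no mass on proper analytic
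subsets. When $k=2$, it is movable if and only if $T\cdot C\geq0$ for every irreducible
curve $C$.

iii) If $T$ is extremal, it is generated by a disc satisfying (\ref{e:rem}), and also
(\ref{e:defect}) when $T\wedge\alpha_j=0$ for all $j$. Hence every current in Sibony's
theorem is an average of currents generated by discs satisfying (\ref{e:defect}) and
(\ref{e:rem}).
\end{theorem}

Holomorphic equations can be solved exactly. We say that $T$ is \emph{directed} by a set
$\Gamma$ of $(1,0)$-vectors if $\langle T,\beta\rangle\geq0$ whenever the Hermitian form
of $\beta$ is non-negative on $\Gamma$.

\begin{theorem}\label{T:hol}
Let $\Sigma$ be a proper analytic subset of $M$ and $V$ a holomorphic subbundle of
positive rank of $T(M\setminus\Sigma)$. Let $x\in M\setminus\Sigma$ and $\epsilon>0$.

i) There is a disc $\phi:D\to M\setminus\Sigma$ tangent to $V$, with $\phi(0)=x$, which
generates a positive $\ddbar$-closed current $T$ directed by $V$ and satisfies
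(\ref{e:rem}).

ii) Suppose that $\Sigma=\varnothing$ and that $V$ is bracket generating and invariant
under a connected Lie group of automorphisms acting transitively. Then $T$ can be any
positive $\ddbar$-closed current of mass $1$ directed by $V$.
\end{theorem}

For instance, every such current directed by the contact structure of $\P^{2n+1}$ is
generated by one Legendrian disc.

The closest results known to us concern foliations by curves. Dinh, Nguy\^en and Sibony
\cite{DNS1} proved that an extremal directed current carried by hyperbolic leaves is
generated by the uniformization of almost every leaf, when the singularities are
linearizable. Z.~Chen \cite{Chen} recently extended this to all isolated singularities
on compact K\"ahler manifolds. Our theorems need neither leaves nor conditions on the
singularities. On the other hand, our discs are constructed for the purpose. We claim
nothing about uniformizations, or about the rate of growth of $\|\tau^\phi_r\|$. For
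non-integrable systems, directed currents are used in \cite{Sib2} to study the Levi
problem. In $\C^k$, Wold \cite{Wold} obtained currents describing polynomial hulls from
sequences of discs. On manifolds with the Runge property, Y.~Chen, Forn\ae ss and Xie
\cite{CFX} obtained all Ahlfors currents from one entire curve. Those currents are limits
of discs by definition, whereas the problem here is to recognize such limits.

The necessity in Theorem \ref{T:char} i) is a version of the first main theorem, as in
\cite{McQ}. The main point is the converse. Its proof follows the theory of disc
envelopes \cite{Pol,BuS,LS,Ros}, and the idea of gluing by a nonlinear Cousin problem is
taken from \cite{DF}. For closed forms and $V=TM$, the envelope that we use was studied by
Magn\'usson \cite{Mag} and by Li, Sun, Wang and Zhou \cite[Theorem 1.2]{LSWZ}. We have to
control the whole current of the glued disc, and to keep this disc tangent to $V$.

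Section 2 gives the existence of movable directed currents. Section 3 shows that such a
current can be added, approximately, to the current of any disc. We iterate this in
Section 4. Theorem \ref{T:char} is proved in the last section.

\section{Movable currents directed by a Pfaff system}

In Sections 2 to 4 we fix $\Sigma$ and $V$ as in Theorem \ref{T:hol}, and $p$ is the rank
of $V$. Let $N$ be an orbit of $V$, that is, the set of points reached from a given point
by following flows of local holomorphic sections of $V$. By Nagano's theorem \cite{Nag},
$N$ is a connected immersed complex submanifold, and these sections and their iterated
brackets span $TN$. A disc tangent to $V$ which meets $N$ is a holomorphic map to $N$.
For Theorems \ref{T:main} and \ref{T:char} we only need the \emph{basic case}
$\Sigma=\varnothing$, $V=TM$, $N=M$.

A \emph{$V$-disc} is a holomorphic map $f$ from a neighborhood of $\overline D$ to
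$M\setminus\Sigma$ which is tangent to $V$. We write $\tau^f:=\tau^f_1$. Let $\sigma$ be
the normalized arc length on $\partial D$. An upper semicontinuous (usc) function
$u:N\to[-\infty,0]$ is \emph{$\beta$-subharmonic} if, for every $V$-disc $f$ in $N$,
\begin{equation}\label{e:sub}
u(f(0))\leq\int u\circ f\,d\sigma+\langle\tau^f,\beta\rangle .
\end{equation}
Let $\mathcal E_N$ be the set of forms $\beta$ admitting such a function
$u\not\equiv-\infty$. A current is \emph{$N$-movable} if it is non-negative on
$\mathcal E_N$. This set contains the forms which are non-negative on $V$. By Jensen's
formula, it also contains $dd^cv$ for every smooth $v$. So $N$-movable currents are
positive, $\ddbar$-closed and directed by $V$.

In the basic case, $N$-movable means movable. Indeed, for $\eta>0$ there is, near each
point, a quadratic polynomial $Q$ with $\beta\leq dd^cQ\leq\beta+\eta\omega$. If
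$u\not\equiv-\infty$ satisfies (\ref{e:sub}), the functions $u+Q$ are psh, hence
$dd^cu+\beta\geq0$. Conversely, if $u$ is quasi-psh and $dd^cu+\beta\geq0$, they are again
psh. Then $u\circ f\equiv-\infty$ or $dd^c(u\circ f)+f^*\beta\geq0$, and Jensen's formula
gives (\ref{e:sub}).

\begin{lemma}\label{L:L1}
A $\beta$-subharmonic function $u\not\equiv-\infty$ is locally integrable on $N$.
Consequently, $\mathcal E_N$ is a convex cone.
\end{lemma}

\begin{proof}
Fix $x\in N$ and a frame $Z_1,\dots,Z_p$ of $V$ near $x$. Consider the maps
$$
e(s,y)=\exp(s_mZ_{i_m})\circ\dots\circ\exp(s_1Z_{i_1})(y),
$$
for $y\in N$ near $x$ and $s$ in a small polydisc $\Delta\subset\C^m$ centered at $0$.
We recall the usual argument for Chow's theorem. Choose $e$ so that $e(\cdot,x)$ has the
largest generic rank. Near a point where this rank is attained, the image is a
submanifold to which all the $Z_i$, hence their brackets, are tangent. So it is open in
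$N$. Such points exist arbitrarily near $0$. Appending the same flows in reverse order,
we obtain $e$ and $s^0\in\Delta$ such that $e(s^0,x)=x$ and $e(\cdot,x)$ is a submersion
to $N$ at $s^0$.

Apply (\ref{e:sub}) in each variable $s_l$ and average over the radii. As $u\leq0$, we
get a neighborhood $U$ of $x$ in $N$ and constants $C,c>0$ such that
$$
u(y)\leq C+\frac1{|\Delta|}\int_\Delta u(e(s,y))\,ds\leq C+c\int_Uu
\qquad\text{for } y\in U .
$$
So $u$ is either integrable or identically $-\infty$ on $U$. The first assertion follows
since $N$ is connected. In particular, the sum of two such functions is not identically
$-\infty$, which gives the second one.
\end{proof}

\begin{theorem}\label{T:exist}
Let $\Gamma\subset V$ contain a non-zero vector over each point of $M\setminus\Sigma$.
Then $\Gamma$ directs an $N$-movable current of mass $1$.
\end{theorem}

\begin{proof}
We use the separation argument of \cite{Sul,BS,Sib}, with $\mathcal E_N$ in place of the
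$\ddbar$-exact forms. Let $\mathcal O$ be the set of forms $\beta$ such that
$\beta\leq-2\eta\omega$ on $\Gamma$ for some $\eta>0$. It is an open convex cone containing
$-\omega$. We show that it does not meet $\mathcal E_N$.

Suppose that such a $\beta$ admits a $\beta$-subharmonic function $u\not\equiv-\infty$.
There is a smooth function $\rho\leq0$ on $M\setminus\Sigma$, tending to $-\infty$ at
$\Sigma$, with $dd^c\rho\geq-\omega$, see \cite[Lemma 2.1]{DP}. Take $\rho=0$ if $\Sigma$
is empty. Then $u_1:=u+\eta\rho$ is $\beta_1$-subharmonic, where
$\beta_1:=\beta+\eta\omega$. Let $m:=\sup u_1$. The set $\{u_1>m-1\}$ lies in the compact
subset $K:=\{\eta\rho\geq m-1\}$ of $M\setminus\Sigma$.

Near each point of $K$, extend a non-zero vector of $\Gamma$ to a holomorphic section of
$V$ on which $\beta_1$ is negative. Using the flows of finitely many such sections, we
find $\delta>0$ such that every $a\in K$ is the center of a $V$-disc $f$ with
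$\langle\tau^f,\beta_1\rangle\leq-\delta$. By (\ref{e:sub}), $u_1\leq m-\delta$ on
$K\cap N$. This contradicts the definition of $m$.

By the Hahn--Banach theorem, some current $T$ is negative on $\mathcal O$ and non-negative
on $\mathcal E_N$. We normalize it by $\langle T,\omega\rangle=1$. If $\gamma\geq0$ on
$\Gamma$, then $-\gamma-\eta\omega\in\mathcal O$ for all $\eta>0$. Hence
$\langle T,\gamma\rangle\geq0$.
\end{proof}

\section{Discs and their currents}

\subsection{Attaching discs along an arc}

A \emph{spray} is a holomorphic map $G:D_R\times W\to M\setminus\Sigma$, with $R>1$ and
$W$ open in $M\setminus\Sigma$, such that $G(0,y)=y$, each $G(\cdot,y)$ is tangent to $V$,
and each $G(w,\cdot)$ is injective.

\begin{lemma}\label{L:spray}
Every $V$-disc $g$ is equal to $G(\cdot,g(0))$ for some spray $G$.
\end{lemma}

\begin{proof}
The graph of $g$ over some $D_{R'}$, $R'>1$, is a Stein submanifold of
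$D_{R'}\times(M\setminus\Sigma)$. So it has a Stein neighborhood \cite{Siu}. By Cartan's
Theorem B, $g'$ extends to this neighborhood as a holomorphic section $Z(w,y)\in V_y$.
Fix $1<R<R'$. For $y$ near $g(0)$, let $G(\cdot,y)$ be the solution on $D_R$ of
$\partial_wG=Z(w,G)$, $G(0,y)=y$. Injectivity follows from the uniqueness of solutions.
\end{proof}

From now on, an \emph{arc} is a closed arc $J\subset\partial D$ with $0<\sigma(J)<1/2$,
and $\widehat J$ is its convex hull. Put $dA=i\,d\zeta\wedge d\bar\zeta$. We define
$\beta(\xi)$, for a $(1,0)$-vector $\xi$, by the rule $f^*\beta=\beta(f')\,dA$.

\begin{lemma}\label{L:peak}
Let $\psi:\P^1\setminus J\to D$ be a conformal bijection with $\psi(0)=0$, and let
$q_n:=\psi^n$. Then $|q_n(\zeta)|\leq|\zeta|^n$ on $D$. For $\Phi$ continuous on
$\overline D\times\overline D$,
$$
\int_D\log\frac1{|\zeta|}\,\Phi(\zeta,q_n)\,|q_n'|^2dA\ \longrightarrow\
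\int_J\int_D\log\frac1{|w|}\,\Phi(\zeta,w)\,dA(w)\,d\sigma(\zeta).
$$
\end{lemma}

\begin{proof}
The inequality is Schwarz's lemma. Up to M\"obius maps, $\kappa:=\psi^{-1}$ is
$s\mapsto s+1/s$. So $\kappa$ is rational, and $\kappa(e^{i\theta})$ runs over $J$ once in
each direction. Let $m(e^{i\theta})$ be the positive part of
$\partial_\theta\arg\kappa(e^{i\theta})$. Then $m$ is continuous and
$\kappa_*(m\sigma)=\sigma|_J$. Put $\ell:=\log^+(1/|\kappa|)$. We have
$\ell(s)\leq\log(1/|s|)$ on $D$. The Cauchy--Riemann equations give
$\ell(e^{-t+i\theta})=t\,m(e^{i\theta})+O(t^2)$ as $t\downarrow0$, uniformly in $\theta$.

By the change of variables $w=q_n(\zeta)$, the left hand side is equal to
$$
\int_D\ \sum_{s^n=w,\ \kappa(s)\in D}\ell(s)\,\Phi(\kappa(s),w)\ dA(w).
$$
The sum is bounded by $\|\Phi\|_\infty\log(1/|w|)$. For fixed $w\neq0$, the $n$ roots are
equally spaced on the circle of radius $e^{-t}$, $t=\frac1n\log(1/|w|)$. So, up to $o(1)$,
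it is a Riemann sum for
$$
\log\frac1{|w|}\int m(s)\,\Phi(\kappa(s),w)\,d\sigma(s)
=\log\frac1{|w|}\int_J\Phi(\zeta,w)\,d\sigma(\zeta).
$$
We conclude by dominated convergence.
\end{proof}

A pair $(J,G)$, made of an arc and a spray on $D_R\times W$, is \emph{adapted} to a
$V$-disc $f$ if $f(\widehat J)\subset W$. In that case, we define the positive current
$$
S(f,J,G):=\int_J\tau^{G(\cdot,f(\zeta))}\,d\sigma(\zeta).
$$

\begin{proposition}\label{P:glue}
If $(J,G)$ is adapted to $f$, there are $V$-discs $h_n$ with $h_n(0)=f(0)$, converging to
$f$ uniformly on compact subsets of $\overline D\setminus J$, such that
$\tau^{h_n}\to\tau^f+S(f,J,G)$.
\end{proposition}

\begin{proof}
{\it Step 1. The equations.} Let $F:D_{R'}\times P\to M\setminus\Sigma$ be a spray for
$f$. We identify $P$ with a ball of $\C^k$ centered at $0$, so that $F(\cdot,0)=f$. The map
$$
K(\zeta,t,w):=G(w,F(\zeta,t))
$$
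is defined on a product $\Omega$ of convex open sets containing
$\widehat J\times\{0\}\times\overline D$. We have $K(\zeta,t,0)=F(\zeta,t)$, and
$\partial_tF$, $\partial_tK$ are invertible. Holomorphic vector bundles on convex domains
are trivial. So there are holomorphic $k\times p$ matrices $X(\zeta,t)$ on
$D_{R'}\times P$ and $Y(\zeta,t,w)$ on $\Omega$, whose columns are frames of
$(\partial_tF)^{-1}V$ and $(\partial_tK)^{-1}V$. After multiplying $Y$ on the right by an
invertible matrix depending on $(\zeta,t)$, we have $Y(\zeta,t,0)=X(\zeta,t)$.

Since $\partial_\zeta F\in V$, we can write $\partial_\zeta F=\partial_tF\,X\lambda$ with
$\lambda(\zeta,t)\in\C^p$ holomorphic. Then $\partial_\zeta K=\partial_tK\,X\lambda$. Also
$\partial_wK\in V$. Therefore the curves $F(\zeta,a(\zeta))$ and
$K(\zeta,b(\zeta),q_n(\zeta))$ are tangent to $V$ if and only if, respectively,
\begin{align}
a'&=X(\zeta,a)\,c_A,\label{e:A}\\
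b'&=Y(\zeta,b,q_n)\,c_B+\big(Y(\zeta,b,q_n)-X(\zeta,b)\big)\lambda(\zeta,b),\label{e:B}
\end{align}
for some functions $c_A,c_B$ with values in $\C^p$. These functions are then unique and
holomorphic.

\medskip\noindent
{\it Step 2. A splitting.} After a rotation, $J=\partial D\cap\{\Re\zeta\geq d\}$ with
$0<d<1$. Put
$$
A:=D_R\cap\{\Re\zeta<d-\delta\},\quad B:=D_R\cap\{\Re\zeta>d-3\delta\},\quad C:=A\cap B.
$$
We choose $0<\delta<d/3$ and $1<R<R'$ so that
$\overline B\times\{0\}\times\overline D\subset\Omega$. As $\overline A\cap J=\varnothing$,
both $q_n$ and $q_n'$ tend to $0$ uniformly on $A$.

There are bounded linear operators $\mathsf A:H^\infty(C)\to H^\infty(A)$ and
$\mathsf B:H^\infty(C)\to H^\infty(B)$ with $v=\mathsf Av-\mathsf Bv$ on $C$. Indeed, let
$\chi$ be a smooth function of $\Re\zeta$, equal to $0$ near $\{\Re\zeta\leq d-3\delta\}$
and to $1$ near $\{\Re\zeta\geq d-\delta\}$. Let $s$ be the Cauchy transform of
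$v\,\partial\chi/\partial\bar\zeta$, extended by zero outside $C$. Then take
$\mathsf Av=\chi v-s$ and $\mathsf Bv=(\chi-1)v-s$.

\medskip\noindent
{\it Step 3. Matching on $C$.} Let $v$ range over a small closed ball of $H^\infty(C)^p$,
centered at $0$ and independent of $n$. Let $a_v$ solve (\ref{e:A}) with $c_A=\mathsf Av$
and $a_v(0)=0$. By Gronwall's lemma, $a_v$ exists on the convex set $A$, has norm
$O(\|v\|)$, and is a Lipschitz function of $v$ for the sup norms.

For $\zeta$ near $\overline C$ and $(t,w)$ small, the implicit function theorem gives a
holomorphic map $H$ such that
$$
K\big(\zeta,t+H(\zeta,t,w),w\big)=F(\zeta,t),\qquad H(\zeta,t,0)=0.
$$
For $n$ large, define $b_v:=a_v+H(\zeta,a_v,q_n)$ on $C$. The curve
$K(\zeta,b_v,q_n)=F(\zeta,a_v)$ is tangent to $V$. So $b_v$ satisfies (\ref{e:B}) for some
holomorphic $c_B=c_v$ on $C$. Compute $b_v'$ using (\ref{e:A}), and solve (\ref{e:B}) for
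$c_v$ using the left inverse $(Y^*Y)^{-1}Y^*$ of $Y$. We get
$$
\mathsf Av-c_v=\Psi(\zeta,a_v,\mathsf Av,q_n,q_n')\quad\text{on }C,
$$
with $\Psi$ smooth and independent of $n$. When the last two arguments vanish, we have
$b_v=a_v$, $b_v'=a_v'$ and $Y=X$, so $\Psi=0$. Hence the size and the Lipschitz constant
of the map $v\mapsto\mathsf Av-c_v$ are $O(\sup_C(|q_n|+|q_n'|))$. For $n$ large it has a
fixed point $v_n$, and $v_n\to0$. This means that $c_{v_n}=\mathsf Bv_n$ on $C$. Put
$a_n:=a_{v_n}$. Both $a_n$ and $a_n'$ tend to $0$ uniformly on $A$.

\medskip\noindent
{\it Step 4. Extension to $D$.} We continue $b_{v_n}$ by solving (\ref{e:B}), with
$c_B=\mathsf Bv_n$, along the segments of $B\cap D$ issuing from $\zeta_1:=d-2\delta$. As
long as the solution $b_n$ stays in a fixed small ball,
$$
|b_n'(\zeta)|\leq{\rm const}\,\big(\|v_n\|+|\zeta|^n\big).
$$
The integral of $|\zeta|^n$ on these segments is $O(1/n)$, uniformly, and
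$b_n(\zeta_1)\to0$. So $b_n$ is defined on $B\cap D$ for $n$ large and tends to $0$
uniformly. Moreover $b_n'$ is uniformly bounded and tends to $0$ pointwise. By
uniqueness, $b_n=b_{v_n}$ on $C\cap D$. Thus the formulas
$$
h_n:=F(\zeta,a_n)\ \text{ on }A\cap D,\qquad h_n:=K(\zeta,b_n,q_n)\ \text{ on }B\cap D
$$
define a holomorphic map $D\to M\setminus\Sigma$ tangent to $V$. We have $h_n(0)=f(0)$,
and $h_n\to f$ uniformly outside any neighborhood of $J$.

\medskip\noindent
{\it Step 5. The currents.} Fix a form $\beta$. On $A\cap D$, $\beta(h_n')\to\beta(f')$
uniformly. On $D\setminus A$, write $h_n'=\xi_n+q_n'\theta_n$, where
$\xi_n=\partial_\zeta K+\partial_tK\,b_n'$ and $\theta_n=\partial_wK$, the derivatives of
$K$ being taken at $(\zeta,b_n,q_n)$. These vectors are uniformly bounded, so
$$
\beta(h_n')=\beta(\xi_n)+O(|q_n'|)+|q_n'|^2\beta(\theta_n).
$$
We integrate over $D\setminus A$ against $\log(1/|\zeta|)\,dA$. The first term converges
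boundedly to $\beta(f')$. By Lemma \ref{L:peak}, $(q_n')$ is bounded in $L^2$ for this
finite measure. It tends to $0$ pointwise, hence in $L^1$, and the second term is
negligible. Finally, $\beta(\theta_n)=\Phi(\zeta,q_n)+o(1)$ uniformly, where
$\Phi(\zeta,w):=\beta(\partial_wG(w,f(\zeta)))$. Extend $\Phi$ continuously from
$(\overline D\setminus A)\times\overline D$ to $\overline D\times\overline D$. Since
$q_n'\to0$ uniformly on $A$, Lemma \ref{L:peak} shows that the integral of the third term
tends to $\langle S(f,J,G),\beta\rangle$.

So $\tau^{h_n}_1$ has finite mass and tends to $\tau^f+S(f,J,G)$. To obtain $V$-discs, we
replace $h_n$ by $h_n(r_n\,\cdot)$, where $r_n\to1$ and
$\|\tau_1^{h_n}-\tau_{r_n}^{h_n}\|\to0$.
\end{proof}

\subsection{Envelopes and duality}

Let $\mathcal S(f)$ be the weak closure of the set of finite sums $\sum_lS(f,J_l,G_l)$,
where the pairs are adapted to $f$ and the arcs are disjoint. The empty sum is allowed.
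Recall that the weak topology on positive currents is metrizable. For a form $\beta$ and
$y\in M\setminus\Sigma$, define
$$
u_\beta(y):=\inf\big\{\langle\tau^g,\beta\rangle:\ g\text{ is a $V$-disc},\ g(0)=y\big\}.
$$
Constant discs show that $u_\beta\leq0$. By Lemma \ref{L:spray}, $u_\beta$ is usc.

\begin{proposition}\label{P:env}
Let $f$ be a $V$-disc.

i) The set $\mathcal S(f)$ is convex.

ii) For $S\in\mathcal S(f)$, there are $V$-discs $h_n$ with $h_n(0)=f(0)$, converging to
$f$ locally uniformly in $D$, such that $\tau^{h_n}\to\tau^f+S$.

iii) We have $\inf_{S\in\mathcal S(f)}\langle S,\beta\rangle\leq\int u_\beta\circ f\,d\sigma$.
The function $u_\beta|_N$ is $\beta$-subharmonic.
\end{proposition}

\begin{proof}
i) Let $S_1,S_2$ be two finite sums. Cut $\partial D$ into $2n$ equal arcs and remove
small neighborhoods of their ends, of total length $o(1)$. Restrict the integrals defining
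$S_1$ to the even arcs and those defining $S_2$ to the odd arcs, and add them. Passing to a
subarc preserves adapted pairs, so the result is again one of our finite sums. It tends to
$(S_1+S_2)/2$ as $n\to\infty$.

ii) By a diagonal argument, we may assume $S=\sum_{l=1}^mS(f,J_l,G_l)$. We use induction on
$m$, for all $f$ at once. Apply Proposition \ref{P:glue} to $(J_1,G_1)$ and call the
resulting discs $f_n$. For $l\geq2$, the set $\widehat J_l$ is compact in
$\overline D\setminus J_1$. So $(J_l,G_l)$ is adapted to $f_n$ for $n$ large, and
$\tau^{f_n}+\sum_{l\geq2}S(f_n,J_l,G_l)\to\tau^f+S$. Apply the induction hypothesis to each
$f_n$ and take a diagonal sequence.

iii) Let $v>u_\beta\circ f$ be a continuous function on $\partial D$. Each point
$f(\zeta_0)$, $|\zeta_0|=1$, is the center of a $V$-disc $g$ with
$\langle\tau^g,\beta\rangle<v(\zeta_0)$. Take a spray $G$ for $g$. For a small arc $J$
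around $\zeta_0$, the pair $(J,G)$ is adapted to $f$ and
$\langle\tau^{G(\cdot,f(\zeta))},\beta\rangle<v(\zeta)$ on $J$. Finitely many of these arcs
cover $\partial D$. We can choose disjoint subarcs whose complement is as small as we wish.
Hence the infimum is at most $\int v\,d\sigma$. Let $v$ decrease to $u_\beta\circ f$ to get
the inequality. By ii), $u_\beta(f(0))\leq\langle\tau^f+S,\beta\rangle$ for all
$S\in\mathcal S(f)$. So (\ref{e:sub}) holds.
\end{proof}

\begin{corollary}\label{C:add}
Let $T$ be an $N$-movable current, $f$ a $V$-disc in $N$, and $U$ an open subset of $M$
meeting $N$. There are $V$-discs $h_n$ with $h_n(0)=f(0)$ and
$h_n(D)\cap U\neq\varnothing$, converging to $f$ locally uniformly in $D$, such that
$\tau^{h_n}\to\tau^f+T$.
\end{corollary}

\begin{proof}
If $T\notin\mathcal S(f)$, the Hahn--Banach theorem gives a form $\beta$ with
$$
\langle T,\beta\rangle<\inf_{S\in\mathcal S(f)}\langle S,\beta\rangle
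\leq\int u_\beta\circ f\,d\sigma\leq0 .
$$
Then $u_\beta\not\equiv-\infty$ on $N$, so $\beta\in\mathcal E_N$ and
$\langle T,\beta\rangle\geq0$. This is absurd, hence $T\in\mathcal S(f)$.

Now take $\beta=-\chi\omega$, where $\chi\geq0$ is continuous, supported in $U$ and not
identically zero on $N$. Let $E:=N\cap\{u_\beta=0\}$, a closed subset of $N$. If a $V$-disc
$g$ is centered in $E$, then (\ref{e:sub}), applied to the discs $g(r\,\cdot)$, shows that
$g(\overline D)\subset E$. So $E$ is invariant under the flows of sections of $V$, and is
either empty or equal to $N$. It contains no point where $\chi>0$, hence it is empty. By
Proposition \ref{P:env} iii), some $S\in\mathcal S(f)$ has mass in $U$. For $0<t<1$, the
discs given by Proposition \ref{P:env} ii) for $(1-t)T+tS$ eventually meet $U$. Let
$t\to0$ and take a diagonal sequence.
\end{proof}

\section{Generating a current by a single disc}

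\begin{theorem}\label{T:disc}
Let $T$ be an $N$-movable current of mass $1$. Let $x\in N$, $\epsilon>0$, and let
$\mathcal B$ be a set of forms which is compact for the uniform norm. There is a disc
$\phi:D\to N$ tangent to $V$, with $\phi(0)=x$ and image dense in $\overline N$, such that
$\|\tau_r^\phi\|\to\infty$ and
$$
\big|\langle\tau_r^\phi,\beta\rangle-\|\tau_r^\phi\|\,\langle T,\beta\rangle\big|\leq\epsilon
\qquad\text{for all }r<1,\ \beta\in\mathcal B .
$$
\end{theorem}

\begin{proof}
We may assume $\omega\in\mathcal B$. Choose $L\geq1$ with
$-L\omega\leq\beta\leq L\omega$ for all $\beta\in\mathcal B$. Put $\eta:=\epsilon/(8L)$ and
$|S|:=\sup_{\beta\in\mathcal B}|\langle S,\beta\rangle|$. As $\mathcal B$ is compact, a
weakly convergent sequence of positive currents converges for this seminorm. Let
$U_1,U_2,\dots$ be the members of a countable basis of $M$ which meet $N$. Fix a complete
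Riemannian distance on $M\setminus\Sigma$.

Starting from $f_0\equiv x$ and $r_0=0$, we construct $V$-discs $f_n$ centered at $x$ and
radii $r_n\uparrow1$ such that:

(a) $|\tau^{f_n}-n\eta T|<\eta$;

(b) $|\tau^{f_n}_{r_j}-j\eta T|<\eta$ and $f_n(D_{r_j})\cap U_j\neq\varnothing$ for
$1\leq j\leq n$;

(c) ${\rm dist}(f_n,f_{n-1})<2^{-n}$ on $\{|\zeta|\leq r_{n-1}\}$.

\noindent
Given $f_{n-1}$, apply Corollary \ref{C:add} to $\eta T$, $f_{n-1}$ and $U_n$. A disc $f_n$
far enough in the resulting sequence satisfies (a), (c), and (b) for $j<n$. Then (b) holds
for $j=n$ if $r_n$ is close enough to $1$.

By (c), $f_n$ converges locally uniformly to a disc $\phi:D\to M\setminus\Sigma$. It is
tangent to $V$ and centered at $x$, so it lies in $N$. Its image meets every
$\overline U_j$, hence is dense in $\overline N$. With $\tau^\phi_0:=0$, we have
$|\tau^\phi_{r_j}-j\eta T|\leq\eta$ for all $j\geq0$.

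Let $r_j\leq r\leq r_{j+1}$. Then
$0\leq\tau^\phi_r-\tau^\phi_{r_j}\leq\tau^\phi_{r_{j+1}}-\tau^\phi_{r_j}$, and the last
current has mass at most $3\eta$. It follows that $|\tau^\phi_r-j\eta T|\leq4L\eta$ and
that $\|\tau^\phi_r\|$ differs from $j\eta$ by at most $4\eta$. So
$\|\tau^\phi_r\|\to\infty$ and
$\big|\tau^\phi_r-\|\tau^\phi_r\|T\big|\leq8L\eta=\epsilon$.
\end{proof}

Let $\mathcal B_1$ be the uniform closure of the unit ball of $\mathcal C^1$ forms. It is
compact by Ascoli's theorem. If $\mathcal B\supset\mathcal B_1$, the above disc satisfies
(\ref{e:rem}) and therefore generates $T$.

\medskip\noindent
{\it Proof of Theorem \ref{T:main}.}
We are in the basic case. Put $\gamma:=\sum_ji\alpha_j\wedge\bar\alpha_j$. The common kernel
$\Gamma$ of the $k-1$ forms $\alpha_j$ is non-zero at each point. Theorem \ref{T:exist}
gives a movable current of mass $1$ with $\langle T,\gamma\rangle=0$. For a positive
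current, this is equivalent to $T\wedge\alpha_j=0$ for all $j$, by the Cauchy--Schwarz
inequality. Given any such $T$, apply Theorem \ref{T:disc} with
$\mathcal B=\mathcal B_1\cup\{\gamma\}$. We obtain (\ref{e:rem}) and
$\langle\tau^\phi_r,\gamma\rangle\leq\epsilon$. Letting $r\to1$ gives (\ref{e:defect}).
\hfill$\square$

\medskip\noindent
{\it Proof of Theorem \ref{T:hol}.}
For i), apply Theorems \ref{T:exist} and \ref{T:disc} to the orbit $N$ of $x$, with
$\Gamma=V$.

In ii), we have $N=M$, and it is enough to show that $T$ is $N$-movable. Let
$u\not\equiv-\infty$ be $\beta$-subharmonic and let $\eta>0$. For $g$ near the identity in
the group, $u\circ g$ is $(\beta+\eta\omega)$-subharmonic. Let $v$ be the average of these
functions with respect to a smooth probability density supported near the identity. Since
$u$ is integrable by Lemma \ref{L:L1} and the action is transitive, $v$ is smooth. It is
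$(\beta+\eta\omega)$-subharmonic. Applying (\ref{e:sub}) and Jensen's formula to small
$V$-discs, we get $dd^cv+\beta+\eta\omega\geq0$ on $V$. As $T$ is directed by $V$ and
$\ddbar$-closed, $\langle T,\beta+\eta\omega\rangle\geq0$. Let $\eta\to0$.
\hfill$\square$

\begin{example}\label{Ex:torus}\rm
Let $E=\C/(\mathbb Z+i\mathbb Z)$ and $M=E\times E$, with coordinates $(z,w)$. Take
$\alpha=dw-g(z)\,dz$ with $g(z)=\cos(2\pi\Re z)$. Along an integral curve on which $z$ is
not constant, $g(z)=w'/z'$ would be real, meromorphic and non-constant. So $z$, and then
$w$, are constant. Thus (\ref{e:defect}) cannot hold with $\epsilon=0$.

Suppose $T$ is positive and closed, with $T\wedge\alpha=0$. Then $T\wedge d\alpha=0$, so the
measure $\mu=T\wedge i\,dz\wedge d\bar z$ is carried by $\{\sin(2\pi\Re z)=0\}$. Its image
on the first factor is a harmonic distribution, hence a multiple of the Lebesgue measure.
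So $\mu=0$, and then $T=0$. By Ahlfors' length-area lemma, the normalized currents of a
non-constant entire curve have a closed cluster value. Therefore no such curve satisfies
even $\langle\tau^\phi_r,i\alpha\wedge\bar\alpha\rangle=o(\|\tau^\phi_r\|)$.
\end{example}

\section{Characterization of the currents generated by discs}

We now stay in the basic case, and we use two known results.

\medskip\noindent
{\bf (R)} (Demailly's regularization \cite{Dem}, see \cite[Theorem 3.2]{DP}.) Let
$u\not\equiv-\infty$ be quasi-psh with $dd^cu+\beta\geq0$, and let $\eta>0$. There is a
quasi-psh function $v\geq u$ with $dd^cv+\beta+\eta\omega\geq0$, which is smooth outside the
analytic set $Z=\{v=-\infty\}$. Locally, $v=c\log\sum|g_l|^2+O(1)$, with $c>0$ and finitely
many holomorphic functions $g_l$.

\medskip\noindent
{\bf (E)} (\cite{DS}, see \cite[Theorem 6.4]{Sib}.) Let $Z$ be an analytic subset of $M$
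and $T$ a positive $\ddbar$-closed current of finite mass on $M\setminus Z$. Its extension
by zero satisfies $dd^c\widetilde T\leq0$.

\medskip
In our situation, $dd^c\widetilde T$ is a negative measure with integral $0$, so it
vanishes. In particular, if $T$ is positive and $\ddbar$-closed on $M$, so are
${\bf 1}_{M\setminus Z}T$ and ${\bf 1}_ZT$.

\begin{lemma}\label{L:cut}
Let $T$ be a positive $\ddbar$-closed current on $M$.

i) Let $v$ be smooth outside a closed set $Z$ and tend to $-\infty$ at $Z$. Let $\gamma$ be
a form on $M$ with $dd^cv+\gamma\geq0$ outside $Z$. Then
$$
0\leq\int_{M\setminus Z}T\wedge(dd^cv+\gamma)\leq\int_{M\setminus Z}T\wedge\gamma .
$$

ii) If $T$ is supported on a compact complex submanifold $Y$, it is a positive
$\ddbar$-closed current of $Y$. In all cases, $T$ has no mass on points.
\end{lemma}

\begin{proof}
i) Take $\chi$ smooth and convex, constant near $-\infty$, with $\chi'=1$ on $[0,\infty)$.
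The function $\chi(v+n)$ is smooth on $M$, and its $dd^c$ is at least
$\chi'(v+n)\,dd^cv$. Since $T$ is $\ddbar$-closed,
$$
\int\chi'(v+n)\,T\wedge(dd^cv+\gamma)\leq\int\chi'(v+n)\,T\wedge\gamma .
$$
It remains to observe that $\chi'(v+n)$ increases to ${\bf 1}_{M\setminus Z}$.

ii) Let $z$ be a local holomorphic function vanishing on $Y$, and $\chi\geq0$ a cutoff
function. At points of $Y$ we have $i\ddbar(\chi|z|^2)=\chi\,i\,dz\wedge d\bar z$. So
$\langle T,\chi\,i\,dz\wedge d\bar z\rangle=0$, and $T\wedge dz=T\wedge d\bar z=0$. Hence
$\langle T,\beta\rangle$ depends only on the pull-back of $\beta$ to $Y$, which is the first
assertion. Applied to ${\bf 1}_{\{x\}}T$, it gives the second one.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T:char}.}
i) Theorem \ref{T:disc} gives one implication. Conversely, let $\phi$ be Zariski dense, with
$\|\tau^\phi_r\|\to\infty$. Let $\beta$ be pseudo-effective and take $v$ as in (R). Then
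$v\circ\phi\not\equiv-\infty$. By Jensen's formula,
$$
r\mapsto\int v(\phi(r\zeta))\,d\sigma(\zeta)+\langle\tau^\phi_r,\beta+\eta\omega\rangle
$$
is finite and non-decreasing for $r>0$. As $v$ is bounded above,
$\langle\tau^\phi_r,\beta+\eta\omega\rangle$ is bounded below. Divide by $\|\tau^\phi_r\|$,
pass to the limit and let $\eta\to0$. We see that every cluster value of
$\tau^\phi_r/\|\tau^\phi_r\|$ is movable.

ii) The homogeneous case is contained in the proof of Theorem \ref{T:hol}. Let $\beta$ be
pseudo-effective and take $v,Z$ as in (R). If $T$ has no mass on $Z$, Lemma \ref{L:cut} i)
gives $\langle T,\beta+\eta\omega\rangle\geq0$. This proves the second assertion. Its
cohomological version on K\"ahler surfaces is in \cite[Corollary 2.4]{DNS2}.

Let $k=2$. For an irreducible curve $C$, choose a smooth metric on $\mathcal O(C)$ and write
$dd^c\log|s_C|=[C]-\theta_C$, where $s_C$ is the canonical section. By definition,
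$T\cdot C=\langle T,\theta_C\rangle$. Since $\theta_C$ is pseudo-effective, the condition is
necessary. Conversely, assume it holds. Let $C_l$ be the irreducible curves in $Z$, and
$a_l\geq0$ the generic Lelong number of $v$ along $C_l$. Put
$v_1:=v-\sum a_l\log|s_{C_l}|$. By Siu's decomposition,
$$
dd^cv_1+\beta+\eta\omega-\sum a_l\theta_{C_l}=dd^cv+\beta+\eta\omega-\sum a_l[C_l]\geq0 .
$$
So $v_1$ extends to a quasi-psh function. Dividing the functions in (R) by their greatest
common divisor, we see that it is locally bounded outside a finite set. If we apply (R) to
$v_1$, the new polar set is therefore finite. Both parts of Lemma \ref{L:cut} now give
$\langle T,\beta+2\eta\omega\rangle\geq\sum a_l\,T\cdot C_l\geq0$. Let $\eta\to0$.

iii) Let $Y$ be an irreducible analytic set of least dimension on which $T$ has mass.
Possibly $Y=M$. By (E) and extremality, $T={\bf 1}_YT$. It has no mass on proper analytic
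subsets of $Y$. By Hironaka's embedded resolution (see \cite{BM}), there is a composition
$\pi:M'\to M$ of finitely many blow-ups, with smooth centers not containing the successive
strict transforms of $Y$, such that the last strict transform $Y'$ is smooth.

We lift $T$ through the first blow-up $\pi_1:M_1\to M$. Let $E$ be the exceptional divisor.
For a suitable metric on $\mathcal O(E)$ and a large constant $c$, the form
$\omega_1=c\,\pi_1^*\omega-\theta_E$ is strictly positive. Outside the center, where $\pi_1$
is invertible, we have $\omega_1=dd^c\log|s_E|+c\,\omega$. By Lemma \ref{L:cut} i), the lift
of $T$ to $M_1\setminus E$ has finite mass. By (E), its extension by zero $T_1$ is
$\ddbar$-closed. Since $T$ has no mass on the center, $(\pi_1)_*T_1=T$. Moreover, $T_1$ is
supported on the strict transform of $Y$ and has no mass on its proper analytic subsets.

By repeating this, we get $T'$ supported on $Y'$ with $\pi_*T'=T$. By Lemma \ref{L:cut} ii)
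and part ii) above, $T'$ is a movable current of $Y'$. Choose a metric on $Y'$ for which it
has mass $1$. Let $\mathcal B$ consist of $\mathcal B_1$, $\omega$ and
$\sum i\alpha_j\wedge\bar\alpha_j$. Apply Theorem \ref{T:disc} on $Y'$ to
$\pi^*\mathcal B$ and a small $\epsilon'$. If $\phi'$ is the resulting disc, then
$\phi:=\pi\circ\phi'$ satisfies
$$
\big|\langle\tau^\phi_r,\beta\rangle-\|\tau^{\phi'}_r\|\,\langle T,\beta\rangle\big|\leq\epsilon'
\qquad\text{for }\beta\in\mathcal B .
$$
Taking $\beta=\omega$, we see that $\|\tau^\phi_r\|$ and $\|\tau^{\phi'}_r\|$ differ by at
most $\epsilon'$. This gives (\ref{e:rem}), and (\ref{e:defect}) when $T\wedge\alpha_j=0$.

Finally, the currents in Sibony's theorem form a closed face of the compact convex set of
positive $\ddbar$-closed currents of mass $1$. By Choquet's theorem, each of them is an
average of extremal currents in this face.
\hfill$\square$

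\begin{example}\label{Ex:blowup}\rm
Blow up two points of a compact surface, and let $E_1,E_2$ be the exceptional curves. Let
$\alpha$ be the pull-back of any continuous $(1,0)$-form. The multiple $T$ of $[E_1]+[E_2]$
with mass $1$ satisfies the conclusion of Sibony's theorem. It is not movable, since
$T\cdot E_1<0$. No disc generates it. Such a disc would not lie in $E_1$, and Jensen's
formula for $\log|s_{E_1}|$ would give $T\cdot E_1\geq0$.
\end{example}

We end with a consequence for entire curves. Unlike in \cite{CFX}, no length-area condition
is imposed on the radii, so the cluster values need not be closed.

\begin{corollary}
Assume that every holomorphic map from a neighborhood of a closed disc to $M$ is a uniform
limit, on this disc, of entire curves. Then, for $\phi$ in a dense $G_\delta$ set of entire
curves, the cluster values of $\tau^\phi_r/\|\tau^\phi_r\|$ as $r\to\infty$ are exactly the
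movable currents of mass $1$. For $M=\P^k$, these are all the positive $\ddbar$-closed
currents of mass $1$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be an open subset of the space of positive currents of mass $1$,
containing a movable current $T$. Let $U\subset M$ be open and non-empty, and let $n\geq1$.
Consider the non-constant entire curves which meet $U$ and satisfy
$\tau^\phi_r/\|\tau^\phi_r\|\in\mathcal U$ for some $r>n$. They form an open set. To see that
it is dense, start with any entire curve $\phi$ and a large $r$. Apply Corollary
\ref{C:add} to $\phi(r\,\cdot)$ and a large multiple of $T$. Then approximate the resulting
map $h(\cdot/r)$ by entire curves, on a disc slightly larger than $D_r$.

Let $\mathcal U$ and $U$ run over countable bases. By Baire's theorem, a generic entire
curve has dense image and admits all movable currents of mass $1$ as cluster values. The
proof of Theorem \ref{T:char} i) shows that it has no others.
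\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BS} B. Berndtsson, N. Sibony, The $\bar\partial$-equation on a positive current,
{\it Invent. Math.} {\bf 147} (2002).

\bibitem{BM} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by
blowing up the maximum strata of a local invariant, {\it Invent. Math.} {\bf 128} (1997).

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective
cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension,
{\it J. Algebraic Geom.} {\bf 22} (2013).

\bibitem{BuS} S. Bu, W. Schachermayer, Approximation of Jensen measures by image measures
under holomorphic functions and applications, {\it Trans. Amer. Math. Soc.} {\bf 331} (1992).

\bibitem{CFX} Y. Chen, J. E. Forn\ae ss, S.-Y. Xie, Generating all Ahlfors currents by a
single entire curve, arXiv:2511.12473.

\bibitem{Chen} Z. Chen, Answers to three problems in Dinh--Sibony's list on holomorphic
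foliation theory, arXiv:2610.00228.

\bibitem{Dem} J.-P. Demailly, Regularization of closed positive currents and intersection
theory, {\it J. Algebraic Geom.} {\bf 1} (1992).

\bibitem{DP} J.-P. Demailly, M. P\u aun, Numerical characterization of the K\"ahler cone of a
compact K\"ahler manifold, {\it Ann. of Math.} {\bf 159} (2004).

\bibitem{DNS1} T.-C. Dinh, V.-A. Nguy\^en, N. Sibony, Heat equation and ergodic theorems for
Riemann surface laminations, {\it Math. Ann.} {\bf 354} (2012).

\bibitem{DNS2} T.-C. Dinh, V.-A. Nguy\^en, N. Sibony, Unique ergodicity for foliations on
compact K\"ahler surfaces, arXiv:1811.07450.

\bibitem{DS} T.-C. Dinh, N. Sibony, Pull-back of currents by holomorphic maps,
{\it Manuscripta Math.} {\bf 123} (2007).

\bibitem{DF} B. Drinovec Drnov\v sek, F. Forstneri\v c, The Poletsky--Rosay theorem on
singular complex spaces, {\it Indiana Univ. Math. J.} {\bf 61} (2012).

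\bibitem{LS} F. L\'arusson, R. Sigurdsson, Plurisubharmonic functions and analytic discs on
manifolds, {\it J. reine angew. Math.} {\bf 501} (1998).

\bibitem{LSWZ} Y. Li, H. Sun, Z. Wang, X. Zhou, Disc functionals and rational curves,
arXiv:2611.30833.

\bibitem{Mag} B. S. Magn\'usson, Extremal $\omega$-plurisubharmonic functions as envelopes of
disc functionals, {\it Ark. Mat.} {\bf 49} (2011).

\bibitem{McQ} M. McQuillan, Diophantine approximations and foliations,
{\it Publ. Math. IH\'ES} {\bf 87} (1998).

\bibitem{Nag} T. Nagano, Linear differential systems with singularities and an application
to transitive Lie algebras, {\it J. Math. Soc. Japan} {\bf 18} (1966).

\bibitem{Pol} E. A. Poletsky, Holomorphic currents, {\it Indiana Univ. Math. J.} {\bf 42} (1993).

\bibitem{Ros} J.-P. Rosay, Poletsky theory of disks on holomorphic manifolds,
{\it Indiana Univ. Math. J.} {\bf 52} (2003).

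\bibitem{Sib} N. Sibony, Pfaff systems, currents and hulls, arXiv:1509.01790.

\bibitem{Sib2} N. Sibony, Levi problem in complex manifolds, arXiv:1610.07768.

\bibitem{Siu} Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood,
{\it Invent. Math.} {\bf 38} (1976).

\bibitem{Sul} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex
manifolds, {\it Invent. Math.} {\bf 36} (1976).

\bibitem{Wold} E. F. Wold, A note on polynomial convexity: Poletsky disks, Jensen measures
and positive currents, {\it J. Geom. Anal.} {\bf 21} (2011).

\end{thebibliography}

\end{document}
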